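# A Square-Root Lower Bound for Choice Coordination

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Rabin's choice coordination problem, $n$ asynchronous processes must mark exactly one of two read-modify-write registers, although they have no common names for the registers. The cost of a solution is the number $m$ of values that a register can hold. Rabin showed in 1982 that deterministic solutions need $m\ge\frac12 n^{1/3}$ and that $m=n+2$ suffices. To our knowledge, neither exponent has been improved since.

We obtain two results. First, we raise the lower bound to $m>1+\sqrt{n/10}$. The bound allows distinct programs and unbounded local memory, and it requires termination only of processes that run alone. It therefore also holds for obstruction-free protocols and for randomized protocols that terminate with probability $1$. Second, for identical randomized processes that terminate with probability $1$, we show that the optimal $m$ lies between $\lfloor n/2\rfloor+2$ and $n+2$. This settles the order of growth for identical processes. For distinct programs we do not settle it, and a gap between $\sqrt n$ and $n$ remains.

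**Keywords.** choice coordination, anonymous memory, space lower bounds

## 1 Introduction

Shared-memory algorithms normally assume that all processes call each memory location by the same name. The *choice coordination problem*, introduced by Rabin [12], isolates the cost of dropping this assumption. Each of two alternatives carries a shared register, and each process numbers the two in its own way. The processes must place a mark in exactly one register, even if all but one of them crash. With common names this is trivial. Without them, the processes must break the symmetry between the registers using only the values that they write there.

The central measure is the size $m$ of the register alphabet. For $n$ deterministic processes, Rabin proved that $\frac12 n^{1/3}$ values are necessary and that $n+2$ are sufficient. He also gave a randomized protocol whose alphabet does not depend on $n$, at the price of a small probability of not terminating. These results form a textbook example of the power of randomization [11]. Later work treated limited numbers of failures [5] and more alternatives [10], and the same lack of common names is now studied as *anonymous memory* [2, 13].

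These results leave two questions. *Is the cube root the true cost of deterministic choice coordination? How much does randomization save if the protocol must terminate with probability $1$?* We answer the first question negatively. We answer the second, up to a factor of two, for identical processes.

### 1.1 Our Contributions

All our results concern two alternatives.

**1. Arbitrary protocols.** We prove that every solution satisfies $n<10(m-1)^2$ (Theorem 1). The proof builds an execution that marks both registers. It stops many processes just before a write, and later uses these pending writes to steer each register separately. The difficulty is to collect equally useful writes on the two registers when all programs may differ. We do so by running two sequences of processes that pass through mirror-image memory states. The pending writes of the two sequences need not match, and we balance them afterwards by two-coloring a union of two matchings.

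**2. Identical processes.** If a protocol contains $t$ disjoint pairs of processes with equal programs, we prove that $m\ge t+2$ (Theorem 8). We then give a randomized protocol for $n$ identical processes that uses $n+2$ values, never marks both registers, and terminates with probability $1$. The optimal alphabet for identical processes thus has size $\Theta(n)$ (Theorem 10).

## 2 Protocols and Choice Coordination

This section defines protocols, their executions, and the conditions that a solution must meet.

**General notation.** We fix an alphabet $\Sigma$ of size $m\ge2$. It contains an *initial value* $0$ and a *mark* $\star\neq0$. We write $\mu=m-1$. The registers are $L$ and $R$, and *contents* $(x,y)$ means that $L$ holds $x$ and $R$ holds $y$. A *graph* is a directed multigraph with vertex set $\Sigma$, and its *components* are its strongly connected components. A vertex $u$ *reaches* $v$ if there is a path, possibly empty, from $u$ to $v$.

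### 2.1 Executions

**Programs.** A *program* consists of:

- a possibly infinite set $S$ of states, with an initial state;
- a *port* $\mathsf{port}(s)\in\{1,2\}$ for each $s\in S$;
- a set of transitions $\Delta(s,u)\subseteq\Sigma\times S$ for each $s\in S$ and $u\in\Sigma$.

In one atomic *step* from $s$, a process reads the value $u$ at $\mathsf{port}(s)$, picks some $(v,s')\in\Delta(s,u)$, writes $v$ to the same port, and enters $s'$. A plain read is the case $v=u$. A *halting* state has no transitions. In all other states, $\Delta(s,u)$ is a singleton if the program is deterministic, and the support of a discrete probability distribution if it is randomized. A *protocol* assigns a program to each of $n$ processes.

**Wirings.** A process is wired either *straight*, with port $1$ at $L$ and port $2$ at $R$, or *crossed*, the other way around. Its *view* is the pair of values at its ports $1$ and $2$. Its program has no access to its wiring.

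**Executions.** An *execution* consists of a wiring for every process and a finite sequence of steps, starting from the initial states and the contents $(0,0)$. It is *unmarked* if no step writes $\star$. A process is *fresh* after an execution if it has taken no step in it. Changing the wiring of a fresh process yields another valid execution. We may therefore choose the wiring of a process when we first schedule it.

### 2.2 Correctness

**Safety.** A protocol is *safe* if no execution ends with contents $(\star,\star)$.

**Termination.** A process may halt only after reading or writing $\star$. A deterministic protocol is *wait-free* if every process that keeps being scheduled eventually halts. A randomized protocol is *almost-surely wait-free* if this holds with probability $1$, for all wirings and all schedulers. Rabin's deterministic bounds concern safe and wait-free protocols.

Our lower bounds need only a weaker condition, adapted from Fich, Herlihy and Shavit [8]. A protocol is *solo terminating* if, for every unmarked execution and every process $p$, some extension by steps of $p$ alone writes $\star$.

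Every wait-free protocol is solo terminating: after an unmarked execution, a process running alone can meet the mark only by writing it. The same holds for almost-surely wait-free protocols, because every finite execution has positive probability under its own wirings and schedule.

## 3 The Alphabet Size of Arbitrary Protocols

This section establishes our main result.

**Theorem 1.** *Every safe and solo-terminating protocol satisfies $n<10(m-1)^2$. This holds even if solo termination is required only of fresh processes.*

Fix a protocol that is solo terminating for fresh processes. Section 3.1 describes how we collect and use pending writes, Section 3.2 gives the inductive step, and Section 3.3 counts the processes. The proofs are in Appendix A.

### 3.1 Exits and Layers

**Exits.** Let $Q\subseteq\Sigma\setminus\{\star\}$ and $z\in Q^2$. A *$Q$-exit* of a process $p$ from $z$ is a possibly empty run of $p$ alone, from its initial state and the view $z$, with two properties.

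1. The run writes only values in $Q$.
2. It ends in a state $s$ and a view $z'=(z'_1,z'_2)$ such that, for $j=\mathsf{port}(s)$, some transition in $\Delta(s,z'_j)$ writes a value $v\notin Q$.

We fix one such transition, which is not part of the run. We call $z'_j$ the *tail* of the exit, $v$ its *head*, and $(z',j)$ its *signature*. Since $z'\in Q^2$, there are at most $2\mu^2$ signatures.

**Lemma 2.** *Let $Q\subseteq\Sigma\setminus\{\star\}$. If an unmarked execution ends with contents $z\in Q^2$, then every process that is fresh after it has a $Q$-exit from $z$.*

**Layers.** At the end of an execution, a process in state $s$ *covers* the edge $u\to v$ on register $X$ if $\mathsf{port}(s)$ is wired to $X$ and some transition in $\Delta(s,u)$ writes $v$. This does not depend on the current contents, so it remains true until the process is next scheduled.

A *layer* $\ell$ consists of two graphs $G^L_\ell$ and $G^R_\ell$, together with a distinct process for each of their edges, such that:

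- the process of an edge of $G^X_\ell$ covers that edge on $X$;
- the two graphs have the same reachability relation;
- no edge leaves $\star$.

By the second condition, we can speak of reachability in $\ell$.

**Lemma 3.** *Suppose that register $X$ holds $u$, and that $u$ reaches $v$ in a layer $\ell$. Then some steps by the processes of $G^X_\ell$ bring $X$ to $v$ without accessing the other register. These steps write $\star$ only if $v=\star$.*

If no edge of a graph $G$ leaves $\star$, then $G$ has at least two components. We let $\varphi(G)\ge0$ be the number of its components minus $2$. For a family $\Lambda$ of layers, we let $\varphi(\Lambda)=\sum_{\ell\in\Lambda}\varphi(G^L_\ell)$.

**Stages.** A *stage* is a tuple $\langle\alpha,w,\Omega,\Lambda\rangle$ in which:

- $\alpha$ is an unmarked execution that ends with contents $(w,w)$;
- $\Omega\subseteq\Sigma$ is a set of *roots* that contains $w$ and $\star$;
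- $\Lambda$ is a family of layers at the end of $\alpha$, no two of which share a process;
- in every layer, every value reaches some root.

A value may reach different roots in different layers.

### 3.2 Eliminating a Root

The inductive step removes the current value from the roots, at the cost of two layers.

**Lemma 4.** *Let $\langle\alpha,w,\Omega,\Lambda\rangle$ be a stage with $|\Lambda|\ge2$, and suppose that at least*
$$2\varphi(\Lambda)+2|\Lambda|+2\mu+2\mu^2+1$$
*processes are fresh after $\alpha$. Then one of the following holds.*

1. *Some execution ends with contents $(\star,\star)$.*
2. *There is a stage $\langle\alpha',w',\Omega\setminus\{w\},\Lambda'\rangle$ with $|\Lambda'|=|\Lambda|-2$, and the number of fresh processes drops from $\alpha$ to $\alpha'$ by at most $2(\varphi(\Lambda)-\varphi(\Lambda'))+2|\Lambda|+2\mu$.*

Under the hypotheses of the lemma, we first select processes without running them, then wire them, and finally schedule them.

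**The selection.** For each layer $\ell$ we maintain an auxiliary graph $H_\ell$. It starts as $G^L_\ell$ and only gains edges. Let $A_\ell$ be the set of values that $w$ currently reaches in $H_\ell$. We call $\ell$ *open* if $A_\ell\cap\Omega=\{w\}$, and *closed* otherwise. A closed layer no longer needs $w$ as a root.

Let $z_0=(w,w)$. While at least two layers are open, we perform the next round $i=1,2,\dots$, as follows.

1. Let $Q_i$ be the intersection of the sets $A_\ell$ over the open layers.
2. Among the fresh processes not yet selected, select two, $p_i$ and $q_i$, that have $Q_i$-exits from $z_{i-1}$ with the same signature. Call this signature $(z_i,j_i)$. The head and tail of a selected process are those of its exit.
3. Treat first $r=p_i$ and then $r=q_i$ as follows. Let $v$ be the head of $r$. Suppose that some previously treated, unlinked process $r'$ has head $v$, and that some currently open layer $\ell$ has $v\notin A_\ell$. Then *link* $r$ with $r'$, assign this link to $\ell$, and add the edge $w\to v$ to $H_\ell$. Otherwise, leave $r$ unlinked for now.

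Step 2 does not ask for equal heads. Guaranteeing that by the pigeonhole principle would take on the order of $\mu^3$ processes. Instead, step 3 pairs equal heads across rounds.

**Lemma 5.** *Every round can be carried out, and the selection stops after some number $T\ge0$ of rounds. Moreover:*

1. *When a link is assigned to $\ell$, both of its tails lie in the component of $w$ in $H_\ell$, just before the new edge is added.*
2. *For the final graphs $H_\ell$, we have $2T\le2\big(\varphi(\Lambda)-\sum_\ell\varphi(H_\ell)\big)+2|\Lambda|+2\mu$.*

**The wiring.** The *exit register* of $p_i$ or $q_i$ is the register wired to its port $j_i$. We need the two processes of a round to run in mirror image, and we need every link to supply one edge on each register. Both requirements can be met at once.

**Lemma 6.** *The selected processes can be wired so that (i) for every $i$, one of $p_i,q_i$ is straight and the other is crossed, and (ii) any two linked processes have different exit registers.*

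**The schedule.** We run the exits of the straight processes in order, and spend one layer on returning to $(w,w)$. We then run the exits of the crossed processes. At this point all links are covered, and each layer has the reachability relation of its auxiliary graph. A second layer brings both registers to another root. We choose the two spent layers so that all remaining layers are closed, which gives Lemma 4.

### 3.3 Counting the Processes

We start from the empty execution, with $\Omega=\Sigma$ and $2\mu$ edgeless layers. Only $\mu$ roots can be eliminated, so at most $\mu$ applications of Lemma 4 lead to $(\star,\star)$. The terms involving $\varphi$ telescope, and the other terms contribute $O(\mu)$ per application. The exact count in Appendix A shows that $10\mu^2-2\mu+1$ processes suffice to violate safety, which proves Theorem 1.

## 4 The Alphabet Size of Identical Processes

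The construction of Section 3 never reuses a process after its pending write. When processes share programs they can be reused, and this leads to a linear bound (Section 4.1). A simple protocol matches it up to a factor of two (Section 4.2). The proofs are in Appendix B.

### 4.1 A Linear Lower Bound

**Twins.** Two processes are *twins* if they have the same program. Fix $t$ disjoint pairs of twins, where different pairs may have different programs. In each pair, wire one process straight and the other crossed.

Suppose that the contents are $(u,u)$ and that two paired twins are in the same state. They can take the same transition one after the other, on opposite registers. This *double step* leaves them in the same state again, with contents of the form $(v,v)$. A *symmetric* execution is a sequence of double steps. A segment of it *visits* $v$ if the contents are $(v,v)$ at its start or after one of its double steps.

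**Lemma 7.** *Consider a solo-terminating protocol, and let $0\le j\le t$. Every unmarked symmetric execution has a symmetric extension, using only the first $j$ pairs, that visits $\star$ or visits at least $j+1$ values.*

The idea is that pair $j$ replays a solo run, while the earlier pairs supply the values that this run reads. If they fail to supply one, they visit $j$ other values instead. Taking $j=m-1$ gives the bound.

**Theorem 8.** *If a safe and solo-terminating protocol contains $t$ disjoint pairs of twins, then $m\ge t+2$. In particular, a protocol with at most $d$ distinct programs has $m\ge(n-d)/2+2$.*

### 4.2 A Linear Upper Bound

**The protocol.** Let $\Sigma=\{0,1,\dots,n+1\}$ and $\star=n+1$. Every process keeps a *target* port, initially port $1$, and repeats the following two steps.

1. *Clear.* Access the port that is not the target. If it holds $\star$, leave it unchanged and halt. Otherwise write $0$.
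2. *Increment.* Access the target. If it holds $\star$, leave it unchanged and halt. Otherwise add $1$. If the result is $\star$, halt. If not, choose a new target uniformly at random.

A register is marked only after $n+1$ increments with no clear in between. Some process performs two of them, and it clears the other register in between.

**Lemma 9.** *This protocol is safe. It is almost-surely wait-free, even if the scheduler sees all local states and past coin flips.*

We make no claim that the protocol is fast. Together with Theorem 8, it determines the order of the alphabet size.

**Theorem 10.** *The least alphabet size $m$ of a safe and almost-surely wait-free protocol for $n$ identical processes satisfies $\lfloor n/2\rfloor+2\le m\le n+2$.*

## 5 Related Work

This section compares our results with earlier ones and credits the techniques that we use.

**Choice coordination.** The closest work is Rabin's [12]. Theorem 1 raises the exponent of his deterministic lower bound from $1/3$ to $1/2$, under a weaker termination requirement. It also shows that the positive probability of non-termination in his fixed-alphabet protocol cannot be removed, even with distinct programs.

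Bar-Noy, Ben-Or and Dolev [5] give protocols that tolerate $t$ failures with $O(t^2)$ values. Greenberg, Taubenfeld and Wang [10] study solvability and space bounds for more alternatives. Work on anonymous memory [2, 13] considers tasks such as mutual exclusion, and focuses on the number of registers rather than on their alphabet.

**Space lower bounds.** Stopping processes just before they write is the covering method of Burns and Lynch [7]. Hiding processes by returning a read-modify-write variable to an earlier value appears in the work of Burns, Jackson, Lynch, Fischer and Peterson [6]. We use both ideas, and we claim no novelty for mirror-image schedules. The new ingredients of Section 3 are the layers, which may lead a value to different roots, and the separate matching of signatures and of heads. The bipartiteness argument that reconciles the two matchings is standard.

**Identical processes.** Lock-step symmetry arguments go back to Angluin [3]. Fich, Herlihy and Shavit [8] used clones and solo termination to bound the number of read/write registers needed for consensus. Gelashvili [9] obtained a linear bound for identical processes in that setting by reusing processes. Lemma 7 also gains from reuse, but it counts the values of two registers. The protocol of Section 4.2 is in the style of racing-counter consensus [4], and its safety rests on the familiar observation that some process must move twice, as in snapshot algorithms [1].

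## 6 Conclusion

Choice coordination between two alternatives needs $\Omega(\sqrt n)$ values, and it needs $\Theta(n)$ values for identical processes that terminate with probability $1$. We do not know whether distinct programs permit $o(n)$ values. A natural route to a stronger bound is to reuse processes in Section 3. The obstacle is that the wiring of a process is fixed once it has moved, whereas Lemma 6 needs to choose it freely.

## A Proofs of Section 3

### A.1 Proofs of Section 3.1

**Proof of Lemma 2.** Wire the fresh process straight, so that its view is $z$. By solo termination, it has a solo run that writes $\star\notin Q$. Cut this run just before its first write of a value outside $Q$. ∎

**Proof of Lemma 3.** Take a simple path from $u$ to $v$ in $G^X_\ell$. Schedule the processes of its edges in order, one step each. Each of them accesses $X$, reads the tail of its edge, and writes the head. No edge leaves $\star$, so the mark can occur only at the end of the path. ∎

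### A.2 Proofs of Section 3.2

**Proof of Lemma 5.** The graphs $H_\ell$ only gain edges, and all new edges leave $w\ne\star$. Hence the following facts hold throughout the selection.

- **(F1)** A closed layer stays closed, and every $A_\ell$ only grows. Thus $Q_1\subseteq Q_2\subseteq\cdots$.
- **(F2)** If $\ell$ is open, then $\star\notin A_\ell$, and $A_\ell$ is the component of $w$ in $H_\ell$. Indeed, $\star$ is a root other than $w$. Every $u\in A_\ell$ reaches a root, and that root lies in $A_\ell$, so it is $w$.

*The tails.* Suppose that a process selected in round $i$ joins a link assigned to $\ell$. Its tail lies in $Q_i$. The layer $\ell$ is open just before the link is made, so it was open at the start of round $i$. By (F1), the tail lies in $A_\ell$. Now (F2) gives item 1.

*The linked processes.* Consider the addition of an edge $w\to v$ to $H_\ell$. Before the addition we have $v\notin A_\ell$, so $v$ and $w$ lie in different components. After it, either $\ell$ is closed, or $v$ lies in the component of $w$ by (F2). The first case occurs at most once per layer. The second case decreases $\varphi(H_\ell)$, which never increases. The number of links is therefore always at most
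$$|\Lambda|+\varphi(\Lambda)-\sum_\ell\varphi(H_\ell).$$

*The unlinked processes.* Fix a value $v$. As long as some open layer has $v\notin A_\ell$, step 3 leaves at most one treated process with head $v$ unlinked. A second one can arise only when a process with head $v$ is treated and no such layer exists.

This cannot happen for $p_i$, whose head lies outside $Q_i$ and which is treated before any graph changes in round $i$. If it happens for $q_i$, then $v\in Q_{i'}$ in all later rounds $i'$, so no later process has head $v$. Hence at most two unlinked processes have head $v$. Since $w$ is never a head, at most $2\mu$ processes are unlinked at the end of any round.

It follows that, after any number of completed rounds, the number of selected processes is at most
$$2\Big(\varphi(\Lambda)-\sum_\ell\varphi(H_\ell)\Big)+2|\Lambda|+2\mu. \tag{1}$$

*Carrying out a round.* Suppose that rounds $1,\dots,i-1$ are complete and that at least two layers are open. By (F2), $\star\notin Q_i$. We also have $z_{i-1}\in Q_i^2$. For $i=1$ this holds because $w\in Q_1$, and for $i>1$ it follows from $z_{i-1}\in Q_{i-1}^2$ and (F1).

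Consider the auxiliary execution that extends $\alpha$ by the exits of $p_1,\dots,p_{i-1}$, all wired straight. It is unmarked and ends with contents $z_{i-1}$. Every unselected process that was fresh after $\alpha$ is still fresh, so by Lemma 2 it has a $Q_i$-exit from $z_{i-1}$. Having such an exit is a property of its program alone.

By (1) and the hypothesis of Lemma 4, there are at least $2\mu^2+1$ such processes. Two of them have the same signature, so round $i$ can be carried out.

Each round selects two new processes. Thus (1) implies that the selection stops, and it gives item 2. ∎

**Proof of Lemma 6.** Form an undirected multigraph on the selected processes, with an edge $\{p_i,q_i\}$ for every round and an edge for every link. The round edges form a matching, and so do the link edges. Every cycle alternates between the two kinds and hence has even length. We can therefore properly color the processes with the colors $L$ and $R$.

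Wire each process so that its exit register is its color. Linked processes have different colors, which gives (ii). The processes $p_i$ and $q_i$ have the same port $j_i$ wired to different registers, which gives (i). ∎

**Proof of Lemma 4.** Carry out the selection, and wire the selected processes as in Lemma 6. This is allowed because they are fresh after $\alpha$. Let $a_i$ be the straight process of round $i$, and let $b_i$ be the crossed one. Write $z_T=(x,y)$.

*The two spent layers.* Call a layer *eligible* if it was open at the start of round $T$. If $T=0$, call every layer eligible. There are at least two eligible layers. At the end of the selection at most one layer is open, and such a layer is eligible. We can thus choose distinct eligible layers $\ell_1$ and $\ell_2$ such that every layer other than $\ell_1$ is closed at the end.

We claim that $x$ and $y$ reach $w$ in every eligible layer $\ell$, using only its original edges. If $T=0$, then $x=y=w$. Otherwise, $x\in Q_T\subseteq A_\ell$ at the start of round $T$. By the definition of a stage, $x$ reaches some root through original edges. That root was also in $A_\ell$ at that time. Since $\ell$ was then open, the root is $w$. The same argument applies to $y$.

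*Running the exits.* Extend $\alpha$ by three segments, all of which are empty if $T=0$.

1. Run the exits of $a_1,\dots,a_T$ in order. The contents pass through $z_1,\dots,z_T$ and end as $(x,y)$.
2. Apply Lemma 3 to each register, using the original edges of $\ell_1$, to restore the contents $(w,w)$.
3. Run the exits of $b_1,\dots,b_T$ in order. By induction on $i$, the process $b_i$ starts with view $z_{i-1}$ and ends with view $z_i$. The final contents are $(y,x)$.

This execution is unmarked. No selected process has moved since finishing its exit, so each covers the edge from its tail to its head on its exit register. No process of a layer other than $\ell_1$ has moved.

*Updating the layers.* For each $\ell\ne\ell_1$ and each link assigned to $\ell$, add the two edges of the link to the graphs of their respective exit registers. By Lemma 6, each of $G^L_\ell$ and $G^R_\ell$ gains one edge per link.

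We show that both graphs have the reachability relation of $H_\ell$, by induction on the order in which the links were made. This is true initially. A link with head $v$ adds $w\to v$ to $H_\ell$, and it adds some edge $u\to v$ to $G^X_\ell$. By Lemma 5 and the induction hypothesis, $u$ and $w$ already reach each other in both graphs. The two additions therefore have the same effect on reachability.

No tail equals $\star$, and every selected process belongs to at most one link. The updated pairs of graphs are thus layers, and no two of them share a process.

*Moving to another root.* The layer $\ell_2$ is closed, so $w$ reaches some $w'\in\Omega\setminus\{w\}$ in it. Hence $x$ and $y$ reach $w'$ as well. Apply Lemma 3 to bring $L$ to $w'$ using $G^L_{\ell_2}$, and then $R$ to $w'$ using $G^R_{\ell_2}$. The processes of the second path access only $R$, so this is possible even if $L$ has just been marked.

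If $w'=\star$, the first alternative of the lemma holds. Otherwise, the resulting execution $\alpha'$ is unmarked and ends with contents $(w',w')$. Let $\Lambda'$ consist of the updated layers other than $\ell_1$ and $\ell_2$. All of them are closed, so in each of them every value reaches a root in $\Omega\setminus\{w\}$. Hence $\langle\alpha',w',\Omega\setminus\{w\},\Lambda'\rangle$ is a stage.

*Counting fresh processes.* A process whose exit is empty belongs to a layer without having taken a step. We count every process as no longer fresh from the moment it is selected, and we never select a process of an existing layer. This convention applies to all counts of fresh processes, including the hypothesis of the lemma. Under it, the count drops by exactly $2T$. Since $\varphi(\Lambda')\le\sum_{\ell\in\Lambda}\varphi(H_\ell)$, item 2 of Lemma 5 gives the stated bound. ∎

### A.3 Proof of Theorem 1

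Suppose that the protocol is safe and that $n\ge10\mu^2-2\mu+1$. For $k=\mu,\mu-1,\dots,0$, we construct a stage with $|\Omega|=k+1$, with $|\Lambda|=2k$, and with at least
$$2\varphi(\Lambda)+2k(k+1)+2\mu k+2\mu^2+1 \tag{2}$$
fresh processes that have never been selected.

For $k=\mu$, take the empty execution, $w=0$, $\Omega=\Sigma$, and $2\mu$ edgeless layers. Then $\varphi(\Lambda)=2\mu(\mu-1)$, and (2) equals $10\mu^2-2\mu+1$.

Now suppose that we have the stage for some $k\ge1$. Since $2k(k+1)\ge4k=2|\Lambda|$ and $2\mu k\ge2\mu$, Lemma 4 applies. Safety excludes its first alternative. We obtain a stage with $k$ roots and a family $\Lambda'$ of $2(k-1)$ layers. Subtracting $2(\varphi(\Lambda)-\varphi(\Lambda'))+4k+2\mu$ from (2) leaves
$$2\varphi(\Lambda')+2k(k-1)+2\mu(k-1)+2\mu^2+1,$$
which is (2) for $k-1$.

For $k=0$ we obtain a stage with a single root. This is impossible, because every stage has the two distinct roots $w$ and $\star$. Hence $n\le10\mu^2-2\mu<10(m-1)^2$. ∎

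## B Proofs of Section 4

**Proof of Lemma 7.** We use induction on $j$. For $j=0$, the empty extension visits one value.

Let $j\ge1$, and let the given execution end with contents $(a,a)$. By solo termination, one process of pair $j$ has a solo run from this point that ends with its first write of $\star$. Let its transitions be $\tau_1,\dots,\tau_K$, where $\tau_k$ reads $u_k$ and writes $v_k$. Since the run is solo and starts from $(a,a)$,
$$u_k\in\{a,v_1,\dots,v_{k-1}\}\qquad\text{for all }k.$$

We let pair $j$ perform $\tau_1,\dots,\tau_K$ as double steps, with steps of the earlier pairs in between. Suppose that it has performed $\tau_1,\dots,\tau_{k-1}$ and that the execution is still unmarked. The extension built so far has visited $a,v_1,\dots,v_{k-1}$, and in particular $u_k$.

By the induction hypothesis, the first $j-1$ pairs have a further symmetric extension $\beta$ that visits $\star$ or at least $j$ values. There are three cases.

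- If $\beta$ visits $\star$, we append it and are done.
- If $\beta$ visits neither $\star$ nor $u_k$, we append it. The whole extension then visits $u_k$ and $j$ other values, and we are done.
- Otherwise, we append the prefix of $\beta$ up to its first visit of $u_k$. This prefix is unmarked, and pair $j$ does not move in it. The pair can now perform $\tau_k$ as a double step.

If the third case occurs for every $k$, then the last double step visits $v_K=\star$. ∎

**Proof of Theorem 8.** Suppose that $t\ge m-1$. Apply Lemma 7 to the empty execution with $j=m-1$. The extension visits $\star$ or all $m$ values, so in either case it reaches $(\star,\star)$. This contradicts safety, and hence $m\ge t+2$.

With at most $d$ distinct programs, pairing up processes with equal programs leaves at most $d$ processes unpaired. We may then take $t\ge(n-d)/2$. ∎

**Proof of Lemma 9.** The protocol never overwrites a mark.

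*Safety.* Suppose that an execution ends with contents $(\star,\star)$. For $X\in\{L,R\}$, let $c_X$ be the time of the last step that writes $0$ to $X$, or $0$ if there is none. By symmetry, assume that $c_L\le c_R$.

After time $c_R$, exactly $n+1$ steps increase $R$. Two of them belong to the same process. The step of this process that directly precedes the second of them is a clear step on $L$, and it comes after the first of them. The process does not halt in that step, so it writes $0$ to $L$ at a time later than $c_R\ge c_L$. This contradicts the choice of $c_L$.

*Termination.* Let $K=6n^2+5n+1$, and consider any unmarked execution. We show that, under any scheduler, a mark appears within the next $K$ steps with probability at least $2^{-K}$.

Each step flips at most one fair coin. So, with probability at least $2^{-K}$, every target chosen during these steps is the port wired to $L$. Assume that this happens and that no mark appears.

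Call a step *old* if it uses the target that its process held at the start of these $K$ steps, before any new coin flip. Each process takes at most two old steps. The at most $2n$ old steps split the remaining steps into at most $2n+1$ intervals.

Within an interval, every step clears $R$ or increments $L$. There are at most $n$ increments, since otherwise $L$ would be marked. Each process alternates between clearing and incrementing, so there are at most $2n$ clear steps. The total number of steps is thus at most
$$2n+(2n+1)\cdot3n=K-1,$$
a contradiction.

The probability that $hK$ steps occur without a mark is therefore at most $(1-2^{-K})^h$, which tends to $0$ as $h$ grows. Once a mark is present, every process halts within three of its own steps, because any three consecutive steps include a full iteration, which accesses both registers. ∎

**Proof of Theorem 10.** An almost-surely wait-free protocol is solo terminating, and $n$ identical processes contain $\lfloor n/2\rfloor$ disjoint pairs of twins. The lower bound follows from Theorem 8, and the upper bound from Lemma 9. ∎
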